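\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}

\title[Jordan's property without the classification]
{Jordan's property for homology spheres and manifolds with nonzero Euler
characteristic, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundet i Riera proved, using the classification of finite simple groups, that
$\Diff(X)$ is Jordan whenever $X$ is acyclic, or compact and connected with
nonzero Euler characteristic, or an integral homology sphere. We give an
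elementary proof, with the same uniformity in the constants. It rests on a
counting argument which shows that a finite group has an abelian subgroup of
bounded index as soon as its abelian $p$-subgroups have bounded rank and their
normalizers induce on them boundedly many automorphisms. For groups acting on
$X$, both conditions follow from Smith theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result and context}
A group is called Jordan if its finite subgroups have abelian subgroups of
uniformly bounded index. The name comes from Jordan's theorem \cite{J} that
$\GL(n,\CC)$ has this property. Ghys asked whether the same is true of
diffeomorphism groups of compact manifolds. The answer is negative in general,
as Csik\'os, Pyber and Szab\'o showed for $T^2\times S^2$ (see \cite{CPS}), but
Mundet i Riera \cite{M1} obtained the following positive result.

\begin{theorem}\label{thm:main}
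Suppose that the smooth manifold $X$ is
\begin{enumerate}
\item acyclic (not necessarily compact, boundary allowed), or
\item compact and connected (boundary allowed), with $\chi(X)\neq0$, or
\item an integral homology sphere.
\end{enumerate}
Then there are numbers $C$ and $d$, determined by $\dim X$ and $H^*(X;\ZZ)$,
such that every finite subgroup of $\Diff(X)$ contains an abelian subgroup of
index at most $C$ generated by $d$ elements.
\end{theorem}

The purpose of this paper is to give a simpler proof. We deduce the theorem
from a criterion which involves only abelian $p$-groups. Let $r,M$ be positive
integers. We call a finite group $G$ {\it $(r,M)$-controlled} if every abelian
subgroup $A\leq G$ of prime power order satisfies
\begin{equation}\label{eq:control}
A\text{ can be generated by $r$ elements},\qquad [N_G(A):C_G(A)]\leq M.
\end{equation}

\begin{theorem}\label{thm:criterion}
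Every $(r,M)$-controlled group has an abelian subgroup whose index is bounded
by a function of $r$ and $M$.
\end{theorem}

In Theorems \ref{thm:RX} and \ref{thm:S} we show that the finite subgroups of
$\Diff(X)$ are $(r,M)$-controlled, with $r$ and $M$ determined by $\dim X$ and
$H^*(X;\ZZ)$. A finite abelian group is generated by $r$ elements if its Sylow
subgroups are, so Theorem \ref{thm:main} follows with $d=r$.

\subsection{Earlier proofs}
The proof in \cite{M1} depends on a theorem of Mundet i Riera and Turull
\cite{MT}, which reduces Jordan's property to groups of order $p^aq^b$. A later
proof \cite{M2}, valid also for continuous actions, depends on the work of
Csik\'os, Pyber and Szab\'o \cite{CPS}. Both \cite{MT} and \cite{CPS} use the
classification of finite simple groups, and whether this can be avoided is
asked in \cite[\S1]{CPS} and \cite[\S2]{M3}.

We answer this question for Theorem \ref{thm:main}, and also for the theorem of
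\cite{MT} (Corollary \ref{cor:MT}). The deepest fact about finite groups that
we use is Burnside's normal complement theorem. We do not need the odd order
theorem, nor two further ingredients of \cite{M1}: Jordan's theorem and the
theorem of Dotzel and Hamrick \cite{DH}. We do not treat continuous actions or
the nilpotency theorem of \cite{CPS}.

\subsection{The method and its sources}
Our model is Jordan's original argument, explained by Breuillard in \cite{Bre}.
One assumes inductively that centralizers are almost abelian, and a count then
gives an equation in unit fractions which bounds the group. The case $M=1$ of
Theorem \ref{thm:criterion} is contained in a theorem of Zassenhaus \cite{Z}.
Jordan's induction relies on the dimension of a representation, and here no
representation is available. The main new step is to find a substitute. For
each large prime $p$, a definite proportion of the elements $g\in G$ have a
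Sylow $p$-subgroup of $G$ in the center of $C_G(g)$. So a single element works
for many primes at once, and this limits the length of the induction
(Lemmas \ref{lemma:regular} and \ref{lemma:chains}).

The topological arguments adapt known ones. The use of triangulations and of
permutations of characters in Section \ref{s:RX} comes from
\cite[Lemmas 2.2 and 4.1]{M1}. Lemma \ref{lemma:weights} is a standard extension
of Borel's formula, close to the abelian case of \cite{DH}. Lemma
\ref{lemma:cyclic} is a relative version of \cite[Lemma 2]{GZ}; a similar use of
spectral sequences appears in \cite{CPS}.

\subsection{Contents and notation}
Section \ref{s:prelim} lists the standard facts we need, and Section
\ref{s:groups} proves Theorem \ref{thm:criterion}. Sections \ref{s:RX} and
\ref{s:S}, which are independent of Section \ref{s:groups}, verify
(\ref{eq:control}) for groups acting on $X$.

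For a finite group $G$, let $\alpha(G)$ be the least index of an abelian
subgroup. Note that $\alpha(H)\leq\alpha(G)$ for $H\leq G$, and that $G$ has a
normal abelian subgroup of index dividing $\alpha(G)!$. We write $G^\infty$ for
the last term of the derived series; it is a perfect group. If $A$ is abelian,
we put $A^m=\{a^m\mid a\in A\}$ and $A[m]=\{a\in A\mid a^m=1\}$. When $A$ is
finite and generated by $r$ elements, $|A/A^m|=|A[m]|$ divides $m^r$.

\section{Preliminaries}\label{s:prelim}

\subsection{Finite groups}
All groups in this subsection are finite. We use three textbook results
\cite[5.2.3, 5.4.4, 10.1.8]{R}.
\begin{itemize}
\item[(G1)] A maximal abelian normal subgroup of a nilpotent group is its own
centralizer.
\item[(G2)] The Fitting subgroup (the largest nilpotent normal subgroup) of a
solvable group contains its own centralizer.
\item[(G3)] (Burnside) If a Sylow $p$-subgroup $P$ of $H$ satisfies
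$N_H(P)=C_H(P)$, then $H=PK$ for a normal subgroup $K$ of order prime to $p$.
\end{itemize}

\begin{lemma}\label{lemma:transfer}
Let $H$ be perfect, let $A\leq H$ be abelian and let $x\in A$. If no power of
$x$ is conjugate in $H$ to a different element of $A$, then $x^{[H:A]}=1$.
\end{lemma}
\begin{proof}
The transfer homomorphism $H\to A$ is trivial, as $H$ is perfect. Its value at
$x$ is a product of elements $h_jx^{n_j}h_j^{-1}\in A$ with
$\sum n_j=[H:A]$ \cite[10.1.2]{R}. By hypothesis this product is $x^{[H:A]}$.
\end{proof}

The next lemma is an easy case of a theorem of Wielandt. Recall that a Hall
subgroup is one whose order is prime to its index.

\begin{lemma}\label{lemma:Hall}
Let $T$ and $B$ be abelian subgroups of $H$. If $T$ is a Hall subgroup and
every prime dividing $|B|$ divides $|T|$, then $T$ contains a conjugate of $B$.
\end{lemma}
\begin{proof}
We use induction on $|B|$. Write $B=P\times B'$, where $P$ is a nontrivial
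Sylow subgroup of $B$. By Sylow's theorem we may assume that $P\leq T$. Then
$T$ and $B'$ lie in $C_H(P)$, and by induction some element of $C_H(P)$
conjugates $B'$ into $T$.
\end{proof}

\begin{lemma}\label{lemma:powers}
If $A$ is abelian and generated by $r$ elements, then at most $m^{r^2}$
automorphisms of $A$ restrict to the identity on $A^m$.
\end{lemma}
\begin{proof}
Such an automorphism $\phi$ is determined by the homomorphism $A\to A[m]$,
$a\mapsto\phi(a)a^{-1}$.
\end{proof}

\subsection{Smooth actions}
A smooth action of a finite group on a manifold admits an equivariant
triangulation \cite{I}. After subdividing, we may assume that an element which
preserves a simplex fixes it pointwise. If the manifold is closed, the fixed
point sets are closed submanifolds.

Let a finite $p$-group $P$ act smoothly on a manifold $X$. We use the following
results of Smith theory; see \cite[Chap.~III, \S\S4--5]{Br} for the first two
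and \cite[Theorem XIII.2.3]{B} for the third.
\begin{itemize}
\item[(S1)] We have $\dim H_*(X^P;\FF_p)\leq\dim H_*(X;\FF_p)$. If $X$ is
$\FF_p$-acyclic, then $X^P\neq\emptyset$.
\item[(S2)] If $X$ has the $\FF_p$-homology of $S^n$, then for each $H\leq P$
the set $X^H$ has the $\FF_p$-homology of $S^{n(H)}$, where $-1\leq n(H)\leq n$
and $S^{-1}=\emptyset$.
\item[(S3)] (Borel) If in (S2) $X$ is closed and $P\simeq(\ZZ/p)^2$, then
$n-n(P)=\sum_H(n(H)-n(P))$, where $H$ runs over the subgroups of order $p$.
\end{itemize}

\begin{lemma}\label{lemma:tangent}
If $X$ is connected and a finite group $G\leq\Diff(X)$ fixes a point $x$, then
$G$ acts faithfully on $T_xX$.
\end{lemma}
\begin{proof}
Let $g\in G$ have order $m$. The set of fixed points of $g$ at which $dg$ is
the identity is closed, so it suffices to show that it is open. If $y$ is such
a point and $\phi$ is a chart around $y$, then
$\psi=\frac1m\sum_{j=1}^m\phi\circ g^j$ has the same derivative at $y$ as
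$\phi$, and so it is injective near $y$. As $\psi\circ g=\psi$, the map $g$ is
the identity near $y$.
\end{proof}

\section{Testing Jordan's property on abelian $p$-groups}\label{s:groups}

\subsection{First reductions}
Let $G$ be $(r,M)$-controlled. We first extend (\ref{eq:control}) to an
arbitrary abelian subgroup $A\leq G$. Clearly $A$ is generated by $r$ elements.
The group $W=N_G(A)/C_G(A)$ embeds in $\prod_pN_G(A_p)/C_G(A_p)$, where the
$A_p$ are the Sylow subgroups of $A$, so its exponent divides $M!$. A Sylow
subgroup of $W$ is a quotient of a subgroup of $G$ of prime power order. By
(G1) and (\ref{eq:control}) the latter has an abelian subgroup of index at most
$M$, generated by $r$ elements. Hence the order of each Sylow subgroup of $W$
divides $(M!)^{r+1}$, and so does $|W|$.

After enlarging $M$, it therefore suffices to bound $\alpha$ on the class $\cC$
of finite groups in which {\it all} abelian subgroups satisfy
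(\ref{eq:control}). This class is closed under taking subgroups. From now on
$r$ and $M$ are fixed, and all bounds may depend on them. By (G1),
\begin{equation}\label{eq:nilpotent}
\begin{array}{l}
\text{every nilpotent group in $\cC$ has an abelian subgroup}\\
\text{of index at most $M$ which contains its center.}
\end{array}
\end{equation}

\begin{lemma}\label{lemma:solvable}
There is a number $J_0$ such that $\alpha(G)\leq J_0$ for all solvable
$G\in\cC$. For arbitrary $G\in\cC$, $\alpha(G)$ is bounded in terms of
$\alpha(G^\infty)$.
\end{lemma}
\begin{proof}
Let $G$ be solvable, with Fitting subgroup $F$, and let $A\leq F$ be abelian of
index at most $M$. The $M!$-th powers of the elements of $F$ generate a normal
subgroup $B$ of $G$ with $A^{M!}\leq B\leq A$. So $B$ is abelian and $|F/B|$ is
bounded. The elements of $G$ which act trivially on both $B$ and $F/B$ thus
form a subgroup $K$ of bounded index. Two automorphisms of $F$ which are
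trivial on $B$ and on $F/B$ commute, so $[K,K]\leq C_G(F)\leq F$ by (G2). Since
$[F,K]\leq B$ and $[B,K]=1$, the group $K$ is nilpotent, and
(\ref{eq:nilpotent}) proves the first assertion.

In general, let $R$ be the largest solvable normal subgroup of $G^\infty$. Then
$|G^\infty/R|\leq\alpha(G^\infty)!$, so the kernel $G_0$ of the action of $G$ on
$G^\infty/R$ has index bounded in terms of $\alpha(G^\infty)$. The group $G_0$
is solvable, because $(G_0\cap G^\infty)/R$ is abelian and $G/G^\infty$ is
solvable. Hence $\alpha(G)\leq J_0[G:G_0]$.
\end{proof}

For the rest of the proof we put
$$L=\max\{2M,J_0\},\qquad e=L!.$$
By (\ref{eq:nilpotent}), if $p>L$ then the $p$-groups in $\cC$ are abelian.

\subsection{Groups with almost abelian centralizers}
The following lemma is the inductive step.

\begin{lemma}\label{lemma:count}
Let $G\in\cC$, and suppose that $\alpha(C_G(x))\leq J$ for all $x\in G$ with
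$x^e\neq1$. Then $\alpha(G)$ is bounded in terms of $J$.
\end{lemma}
\begin{proof}
Put $w=(MJ)!$, $f=ew^4$ and $\Omega=\{x\in G\mid x^f\neq1\}$. A subgroup of
index at most $J$ contains all $w$-th powers, so
\begin{equation}\label{eq:commute}
\text{if $x^e\neq1$ and $y,z\in C_G(x)$, then $y^w$ and $z^w$ commute.}
\end{equation}
For $x,y\in\Omega$ write $x\sim y$ if $x^{w^2}$ and $y^{w^2}$ commute. This
relation is transitive. Indeed, if $x\sim y\sim z$, then applying
(\ref{eq:commute}) successively in the centralizers of $y^{w^2}$, $x^{w^3}$ and
$z^{w^4}$ gives
$$[x^{w^3},z^{w^3}]=1,\qquad[x^w,z^{w^4}]=1,\qquad[x^{w^2},z^w]=1.$$
Let $\Sigma$ be the set of equivalence classes, on which $G$ acts by
conjugation. We claim that the stabilizer $G_\Gamma$ of any $\Gamma\in\Sigma$
satisfies
\begin{equation}\label{eq:stabilizer}
\alpha(G_\Gamma)\leq MJ,\qquad G_\Gamma\cap\Omega=\Gamma.
\end{equation}
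The group $G_\Gamma$ normalizes the abelian group
$T=\langle x^{w^2}\mid x\in\Gamma\rangle$, so $G_\Gamma\cap C_G(T)$ has index
at most $M$ in $G_\Gamma$. As $C_G(T)\leq C_G(x^{w^2})$ for $x\in\Gamma$, the
inequality follows. If $y\in G_\Gamma\cap\Omega$, then $y^w$ centralizes $T$,
so $y\in\Gamma$. Conversely, each element of $\Omega$ fixes its own class.

{\it The number $s$ of orbits in $\Sigma$ is bounded in terms of $J$.} Let
$B\leq G_\Gamma$ be abelian of index at most $MJ$. Then
$B\subseteq\Gamma\cup B[f]$, so $|G_\Gamma|\leq MJ(1+f^r)|\Gamma|$. The classes
in the orbit of $\Gamma$ contain $[G:G_\Gamma]\,|\Gamma|$ elements altogether.
Since distinct classes are disjoint, $s\leq MJ(1+f^r)$.

{\it The order of $G$ divides $c_0(|\Sigma|-1)$, where $c_0=M!f^r$.} Let $P$ be
a Sylow subgroup of $G$ and let $A\leq P$ be abelian of index at most $M$. If
$A\neq A[f]$, then $A\setminus A[f]$ lies in a single class, which $A$ fixes.
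By (\ref{eq:stabilizer}), the stabilizer in $A$ of any other class is contained
in $A[f]$. Hence $[A:A[f]]$ divides $|\Sigma|-1$, and this is trivially true if
$A=A[f]$. So $|P|$ divides $c_0(|\Sigma|-1)$ for every $P$, as required.

If $G$ fixes some class, we are done by (\ref{eq:stabilizer}). Otherwise let
$d_1\geq\dots\geq d_s\geq2$ be the sizes of the orbits. Suppose that $j<s$ and
that $c_j$ is a positive integer such that
\begin{equation}\label{eq:divides}
|G|\quad\text{divides}\quad c_j(d_{j+1}+\dots+d_s-1),
\end{equation}
as is the case for $j=0$. The number on the right is positive, so
$|G|\leq c_jsd_{j+1}$. The integer $c_{j+1}=c_j|G|/d_{j+1}$ is therefore at
most $sc_j^2$. It is a multiple of $c_j$, and $|G|$ divides $c_{j+1}d_{j+1}$,
so (\ref{eq:divides}) holds with $j+1$ in place of $j$. For $j=s$ we find that
$|G|$ divides $c_s$, which is bounded in terms of $J$.
\end{proof}

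\subsection{The length of the induction}

\begin{lemma}\label{lemma:regular}
Let $G\in\cC$ and let $p>L$ be a prime dividing $|G|$. For at least $|G|/(2M)$
elements $g\in G$, the center of $C_G(g)$ contains a Sylow $p$-subgroup of $G$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup; it is abelian. Call $t\in P$ {\it regular} if
no nontrivial element of $N_G(P)/C_G(P)$ fixes it. The remaining elements lie
in the union of fewer than $M$ proper subgroups of $P$, each of index at least
$p>2M$. So at least half of the elements of $P$ are regular.

Let $t$ be regular. By (G3), $C_G(t)=PK$, where $K$ is normal in $C_G(t)$ and
has order prime to $p$. For each prime $q\neq p$, the number of Sylow
$q$-subgroups of $K$ is prime to $p$, so $P$ normalizes one of them, say $Q$.
The solvable group $PQ$ has a normal abelian subgroup of index dividing $J_0!$.
This subgroup contains $P$, because $p>J_0$. Thus $P$ is normal in $PQ$, and
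$[P,Q]\leq P\cap Q=1$. It follows that $P$ centralizes $K$, so
$$C_G(t)=P\times K=C_G(P).$$
In particular $K$ does not depend on $t$.

There are at least $|C_G(P)|/2$ elements $g=tk$ with $t$ regular and $k\in K$.
For each of them $t$ is a power of $g$, so $P\leq C_G(g)\leq C_G(P)$. Hence $P$
is central in $C_G(g)$, and in particular $g$ determines $P$. Letting $P$ vary,
we obtain at least $[G:N_G(P)]\,|C_G(P)|/2\geq|G|/(2M)$ elements.
\end{proof}

A {\it chain of length $k$} in $G$ is a sequence of pairs
$(H_1,x_1),\dots,(H_k,x_k)$, where $H_1\geq\dots\geq H_k$ are perfect subgroups
of $G$ and
$$x_i\in H_i,\qquad x_i^e\neq1,\qquad H_j\leq C_G(x_i)\ \text{ for }j>i.$$
The elements $x_i$ commute, and a subsequence of a chain is a chain.

\begin{lemma}\label{lemma:chains}
A chain in a group $G\in\cC$ has length at most $e^{2r}+2M^2$.
\end{lemma}
\begin{proof}
Replacing $x_i$ by a power, we may assume that its order is the least power of
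some prime $p_i$ which does not divide $e$.

{\it At most $e^{2r}$ indices have $p_i\leq L$.} For these indices
$x_i^{e^2}=1$, so the corresponding elements generate an abelian group of order
at most $e^{2r}$. It is enough to show that they are distinct. If $x_i=x_j$
with $i<j$, then $x_j$ is central in $H_j$. Let $P$ be a Sylow $p_j$-subgroup
of $H_j$. By (\ref{eq:nilpotent}), $x_j$ lies in an abelian subgroup $A\leq P$
of index at most $M$. By Lemma \ref{lemma:transfer}, the order of $x_j$ divides
$[H_j:A]$. It then divides $[P:A]$, and hence $e$, a contradiction.

{\it At most $2M^2$ indices have $p_i>L$.} Suppose there are $l\geq1$ of them.
For these indices $x_i$ has order $p_i$. By Lemma \ref{lemma:regular} and
averaging over $G$, there is an element $g$ such that the center of $C_G(g)$
contains a Sylow $p_i$-subgroup of $G$ for $m\geq l/(2M)$ of these indices.
Discard the other terms of the chain and renumber the remaining ones
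$1,\dots,m$. The product of these Sylow subgroups is an abelian Hall subgroup
$T$ of $G$. By Lemma \ref{lemma:Hall} we may replace $T$ by a conjugate which
contains $x_1,\dots,x_m$. Put $G_0=G$ and $G_i=C_G(x_1,\dots,x_i)$, so that
$T\leq G_i$ and $H_i\leq G_{i-1}$. We claim that the inclusions
$$N_G(T)\cap G_0\ \geq\ N_G(T)\cap G_1\ \geq\ \dots\ \geq\ N_G(T)\cap G_m$$
are strict. All these groups contain $C_G(T)$, so the claim gives $2^m\leq M$,
and hence $l\leq2M^2$.

Fix $i$, and let $A$ be a Sylow $p_i$-subgroup of $H_i$ containing $x_i$. It is
abelian, and $x_i^{[H_i:A]}\neq1$. Since $x_i$ has prime order, Lemma
\ref{lemma:transfer} gives $h\in H_i\leq G_{i-1}$ such that $y=hx_ih^{-1}$ lies
in $A$ and differs from $x_i$. Then $y\in G_i$. Multiplying $h$ on the left by
an element of $G_i$, we can arrange that $y\in T$, by Sylow's theorem in $G_i$;
we still have $h\in G_{i-1}\setminus G_i$. Now the abelian group $h^{-1}Th$
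contains $x_1,\dots,x_i$, so it lies in $G_i$. By Lemma \ref{lemma:Hall} there
is $c\in G_i$ such that $hc$ normalizes $T$. As $hc\in G_{i-1}\setminus G_i$,
the claim is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
We show by induction on $k\geq0$ that $\alpha(G)$ is bounded on the groups
$G\in\cC$ with no chain of length $k+1$. By Lemma \ref{lemma:chains} this
proves the theorem.

Let $G$ be such a group and put $H=G^\infty$. If $x\in H$ and $x^e\neq1$, then
placing $(H,x)$ in front of a chain in $C_H(x)$ produces a chain in $G$. So
there is no such $x$ if $k=0$, and for $k>0$ the inductive hypothesis bounds
$\alpha(C_H(x))$. In either case Lemma \ref{lemma:count} bounds $\alpha(H)$,
and Lemma \ref{lemma:solvable} then bounds $\alpha(G)$.\qed

\medskip

The next corollary is the main result of \cite{MT}. It is not used below.

\begin{corollary}\label{cor:MT}
Let $G$ be a finite group. Suppose that, for all primes $p,q$, every subgroup
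$PQ\leq G$ with $P$ a $p$-group normalizing a $q$-group $Q$ has an abelian
subgroup of index at most $J$ generated by $d$ elements. Then $G$ has an
abelian subgroup generated by $d$ elements whose index is bounded in terms of
$J$ and $d$.
\end{corollary}
\begin{proof}
An abelian $q$-subgroup $Q\leq G$ is generated by $r=d+J$ elements. Let $P$ be
a Sylow subgroup of $N_G(Q)$ and let $B\leq PQ$ be abelian of index at most
$J$. Then $P\cap B$ centralizes $Q^{J!}\leq B$. By Lemma \ref{lemma:powers},
the image of $P$ in $N_G(Q)/C_G(Q)$ has order at most $b=J(J!)^{r^2}$. So $G$
is $(r,b!)$-controlled, and it has an abelian subgroup $A$ of bounded index.
The subgroup $A^{J!}$ also has bounded index, and by hypothesis each of its
Sylow subgroups is generated by $d$ elements.
\end{proof}

\section{Acyclic manifolds and compact manifolds with $\chi\neq0$}\label{s:RX}

\begin{theorem}\label{thm:RX}
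Let $X$ be an $n$-manifold as in case (1) or (2) of Theorem \ref{thm:main}. Put
$s=|\chi(X)|$ and $b=\max_p\dim H_*(X;\FF_p)$. Every finite subgroup $G$ of
$\Diff(X)$ is $(r,M)$-controlled, where
$$r=n+s,\qquad M=(nb)!\,s^{r^2}.$$
\end{theorem}

The numbers $s$ and $b$ are finite and are determined by $H^*(X;\ZZ)$, by the
universal coefficient theorem.

\begin{proof}
Let $A\leq G$ be an abelian $p$-group. There is a point $x\in X$ whose
stabilizer $A_x$ has index dividing $s$. In the acyclic case this is (S1). In
the compact case, take an equivariant triangulation. The sizes of the orbits of
simplices are powers of $p$, and $\chi(X)$ is their sum with signs. So the
smallest of them divides $s$, and we take for $x$ the barycenter of a simplex
in a smallest orbit. By Lemma \ref{lemma:tangent}, $A_x$ is isomorphic to a
finite group of diagonal matrices in $\GL(n,\CC)$. Hence $A_x$ is generated by
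$n$ elements, and $A$ by $r$ elements.

The subgroup $B=A^s$ fixes $x$ and is normalized by $N_G(A)$. Let $\Lambda$ be
the set of characters $B\to\CC^*$ which occur in $T_yX\otimes\CC$ for some
$y\in X^B$. Their multiplicities are locally constant in $y$, and $X^B$ has at
most $b$ components by (S1), so $|\Lambda|\leq nb$. The group $N_G(A)$
preserves $X^B$ and therefore permutes $\Lambda$. By Lemma \ref{lemma:tangent}
the characters in $\Lambda$ separate the elements of $B$, so the kernel of this
permutation action centralizes $B$. This kernel has index at most $(nb)!$, and
by Lemma \ref{lemma:powers} it induces at most $s^{r^2}$ automorphisms of $A$.
\end{proof}

\section{Integral homology spheres}\label{s:S}

\begin{theorem}\label{thm:S}
Let $X$ be a smooth $n$-manifold with $H_*(X;\ZZ)\simeq H_*(S^n;\ZZ)$. Every
finite subgroup $G$ of $\Diff(X)$ is $(r,M)$-controlled, where
$$r=n+1,\qquad M=r!\,(4r)^r.$$
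\end{theorem}

The case $n=0$ is trivial, so assume that $n\geq1$. Then $X$ is closed and
connected. Fix an abelian $p$-subgroup $A\leq G$, and define $n(H)$ for
$H\leq A$ by (S2). If $H\neq1$ then $n(H)<n$, since a proper subcomplex of $X$
has no homology in degree $n$.

For each subgroup $K<A$ with $A/K$ cyclic and nontrivial, let $K^+/K$ be the
subgroup of order $p$ of $A/K$, and put
$$\delta(K)=n(K)-n(K^+).$$
We have $\delta(K)\geq0$, by (S2) applied to $X^K$. Let $\kK$ be the set of
those $K$ with $\delta(K)>0$. For a linear action on $S^n$, these would be the
kernels of the nontrivial irreducible summands.

\begin{lemma}\label{lemma:weights}
We have $\sum_{K\in\kK}\delta(K)\leq n+1$, and the natural map
$A\to\prod_{K\in\kK}A/K$ is injective.
\end{lemma}
\begin{proof}
We prove by induction on $[A:H]$ that every $H\leq A$ satisfies
\begin{equation}\label{eq:Borel}
n(H)-n(A)=\sum_{K\in\kK,\ K\geq H}\delta(K).
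\end{equation}
If $A/H$ is cyclic, the sum telescopes. Otherwise choose $H<E\leq A$ with
$E/H\simeq(\ZZ/p)^2$, and let $H_0,\dots,H_p$ be the subgroups strictly between
$H$ and $E$. Applying (S3) to the action of $E/H$ on $X^H$ gives
$$n(H)-n(A)=\bigl(n(E)-n(A)\bigr)+\sum_{i=0}^p\bigl(n(H_i)-n(E)\bigr).$$
By induction, the first bracket is the sum of $\delta(K)$ over the $K\in\kK$
with $K\geq E$, and the bracket with index $i$ is the sum over those with
$K\cap E=H_i$. Every $K\in\kK$ containing $H$ occurs exactly once, because
$E/(K\cap E)$ is cyclic. This proves (\ref{eq:Borel}).

Taking $H=1$ gives the inequality. If $H$ is the kernel of
$A\to\prod_{K\in\kK}A/K$, then (\ref{eq:Borel}) gives $n(H)=n(1)=n$, so $H=1$.
\end{proof}

\begin{lemma}\label{lemma:cyclic}
Let $K\in\kK$. The elements of $N_G(A)\cap N_G(K)$ induce at most $4\delta(K)$
automorphisms of $A/K$.
\end{lemma}
\begin{proof}
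Put $q=|A/K|$ and $\delta=\delta(K)$; we may assume that $q>2$. Let $S=X^K$ and
$S'=X^{K^+}$, and put $m=n(K)$. The group $A/K$ acts freely on $S\setminus S'$.
Counting simplices, we see that $q$ divides
$\chi(S)-\chi(S')=(-1)^m-(-1)^{m-\delta}$. So $\delta$ is even.

Let $R=\ZZ_{(p)}$ be the localization of $\ZZ$ at $p$. The integral cohomology
of $S$ and $S'$ is finitely generated, so by (S2) these spaces have the
$R$-cohomology of $S^m$ and $S^{m-\delta}$. Hence
$H^j(S,S';R)=H^j(S,S';\ZZ)\otimes R$ is isomorphic to $R$ for $j=m$ and
$j=m-\delta+1$, and it vanishes otherwise. A homeomorphism of the pair acts on
each of these two groups by $\pm1$, since the corresponding integral groups
have rank one. In particular, the subgroup $D$ of squares in $A/K$, which is
cyclic of order $q$ or $q/2$, acts trivially on them.

Consider the spectral sequence of the Borel construction,
$$E_2^{i,j}=H^i(D;H^j(S,S';R))\ \Longrightarrow\ H^{i+j}_D(S,S';R).$$
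It has two nonzero rows. Since $D$ acts freely off $S'$, its limit is
$H^*(S/D,S'/D;R)$, which vanishes in degrees above $n$. So for $2i>n$ the
differential
$$d_\delta\colon E_2^{2i,\,m}\longrightarrow E_2^{2i+\delta,\,m-\delta+1}$$
is injective. Both groups are cyclic of order $|D|$.

An element $g\in N_G(A)\cap N_G(K)$ preserves $(S,S')$ and acts on $A/K$ by
$a\mapsto a^u$, for some $u\in(\ZZ/q)^*$. It thus acts on the spectral
sequence. The group $H^{2i}(D;R)$ is generated by the $i$-th power of a
generator of $H^2(D;R)\simeq\operatorname{Hom}(D,\CC^*)$, so $g$ acts on the
source of $d_\delta$ by $\pm u^i$ and on its target by $\pm u^{i+\delta/2}$.
Therefore $u^\delta\equiv1\pmod{|D|}$. The group $(\ZZ/|D|)^*$ has a cyclic
subgroup of index at most $2$, so this congruence has at most $2\delta$
solutions modulo $|D|$, and at most $4\delta$ modulo $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:S}}
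By Lemma \ref{lemma:weights}, $|\kK|\leq r$ and $A$ embeds in a product of at
most $r$ cyclic groups. So $A$ is generated by $r$ elements. The group $N_G(A)$
permutes $\kK$, and the kernel of this action has index at most $r!$. By Lemma
\ref{lemma:cyclic} this kernel induces at most $4r$ automorphisms on each
quotient $A/K$ with $K\in\kK$. By Lemma \ref{lemma:weights} it then induces at
most $(4r)^r$ automorphisms on $A$. Hence $[N_G(A):C_G(A)]\leq r!\,(4r)^r$.\qed

\medskip

Theorems \ref{thm:criterion}, \ref{thm:RX} and \ref{thm:S} together prove
Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{B} A. Borel, {\em Seminar on transformation groups}, Ann. of Math.
Studies {\bf 46}, Princeton University Press, 1960.

\bibitem{Br} G.E. Bredon, {\em Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{Bre} E. Breuillard, An exposition of Jordan's original proof of his
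theorem on finite subgroups of $\GL_n(\CC)$, {\em Model Theory} {\bf 2} (2023),
429--447.

\bibitem{CPS} B. Csik\'os, L. Pyber, E. Szab\'o, Finite subgroups of the
homeomorphism group of a compact topological manifold are almost nilpotent,
{\tt arXiv:2204.13375}.

\bibitem{DH} R.M. Dotzel, G.C. Hamrick, $p$-group actions on homology spheres,
{\em Invent. Math.} {\bf 62} (1981), 437--442.

\bibitem{GZ} A. Guazzi, B. Zimmermann, On finite simple groups acting on
homology spheres, {\em Monatsh. Math.} {\bf 169} (2013), 371--381.

\bibitem{I} S. Illman, Smooth equivariant triangulations of $G$-manifolds for
$G$ a finite group, {\em Math. Ann.} {\bf 233} (1978), 199--220.

\bibitem{J} C. Jordan, M\'emoire sur les \'equations diff\'erentielles
lin\'eaires \`a int\'egrale alg\'ebrique, {\em J. Reine Angew. Math.} {\bf 84}
(1878), 89--215.

\bibitem{M1} I. Mundet i Riera, Finite group actions on homology spheres and
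manifolds with nonzero Euler characteristic, {\tt arXiv:1403.0383}, version of
February 2019.

\bibitem{M2} I. Mundet i Riera, Jordan property for homeomorphism groups and
almost fixed point property, {\tt arXiv:2210.07081}.

\bibitem{M3} I. Mundet i Riera, Actions of large finite groups on manifolds,
{\tt arXiv:2303.07784}.

\bibitem{MT} I. Mundet i Riera, A. Turull, Boosting an analogue of Jordan's
theorem for finite groups, {\em Adv. Math.} {\bf 272} (2015), 820--836.

\bibitem{R} D.J.S. Robinson, {\em A course in the theory of groups}, second
edition, Graduate Texts in Mathematics {\bf 80}, Springer, 1996.

\bibitem{Z} H. Zassenhaus, A group-theoretic proof of a theorem of
Maclagan-Wedderburn, {\em Proc. Glasgow Math. Assoc.} {\bf 1} (1952), 53--63.

\end{thebibliography}
\end{document}
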